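\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Positive Holomorphic Sectional Curvature on Fibrations]{A Short Proof of the Fibration Theorem for Positive Holomorphic Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaturvedi and Heier proved that the existence of Hermitian metrics of positive holomorphic sectional curvature passes from the base and the fibers of a compact fibration to its total space. We give a short proof of their theorem. It tests the curvature on one explicit holomorphic disk in each direction, which yields a lower bound that is linear in the metric. The only computation is the completion of a square, and no mixed curvature terms have to be estimated.
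\end{abstract}


\maketitle

\section{Introduction}
Positive holomorphic sectional curvature places strong restrictions on a compact K\"ahler manifold: by the work of Heier-Wong \cite{HW} and Yang \cite{Yang}, such a manifold is projective and rationally connected. Constructions of metrics with this property are comparatively scarce. Hitchin \cite{Hitchin} found them on Hirzebruch surfaces, and Alvarez-Heier-Zheng \cite{AHZ} on projectivized vector bundles over compact K\"ahler manifolds of positive holomorphic sectional curvature. Recently, Zhang \cite{Zhang} obtained them on all projective toric manifolds and all rational surfaces.

In the Hermitian category, there is a general construction for \emph{compact fibrations}, that is, surjective holomorphic submersions between compact complex manifolds. Following local results of Grauert-Reckziegel \cite{GR} and Cowen \cite{Cowen}, Cheung \cite{Cheung} showed that the total space inherits negative holomorphic sectional curvature from the base and the fibers. The positive counterpart is due to Chaturvedi-Heier \cite[Theorem 1.1]{CH}, and the purpose of this note is to give a simpler proof of it.

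\begin{theorem}[Chaturvedi-Heier]\label{mthm}
Consider a compact fibration $\pi:X\to Y$, a Hermitian metric $H$ on $Y$, and a smooth family $\{G_y\}_{y\in Y}$ of Hermitian metrics on the fibers $\pi^{-1}(y)$. If $H$ and every $G_y$ have positive holomorphic sectional curvature, then so does some Hermitian metric on $X$.
\end{theorem}

As in \cite{Cheung} and \cite{CH}, the metric will be $\Psi_\lambda=\Phi+\lambda\pi^*H$, where $\Phi$ extends the metrics $G_y$ and $\lambda$ is a large constant. The difficulty is that curvature does not depend linearly on the metric. The proof in \cite{CH} expands the inverse matrix of $\Psi_\lambda$ in $\lambda$, estimates the vertical, mixed and horizontal components of the curvature tensor separately, and combines them by an inequality for quartic forms. That inequality was later revisited by Chen-Yang \cite{CY}. A second, coordinate-free proof was given by Magn\'usson \cite[Theorem 3.1]{Magnusson}. It rests on a theory of Chern connections and Codazzi-Griffiths equations for degenerate Hermitian forms, which supplies a formula for the curvature of a sum of two such forms.

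Our strategy is to avoid computing the curvature tensor of $\Psi_\lambda$ at all. The numerator of the holomorphic sectional curvature in a direction $\xi$ is the maximum, over holomorphic disks tangent to $\xi$, of a quantity that is \emph{linear} in the metric. Any single disk therefore gives a linear lower bound. We write down a disk, independent of $\lambda$, whose projection attains the maximum for $H$, and which attains the maximum for $G_y$ when $\xi$ is vertical. The theorem then follows by compactness.

\begin{remark}
The ingredients are classical. Lemma \ref{lem} below is the Bochner identity behind the Chern-Lu formula \cite{Lu}, in the case of a disk. That holomorphic sectional curvature is realized by a suitable curve is an observation of Wu \cite{Wu}, and \cite[Lemma 3.2]{CH} already uses it, in terms of Gaussian curvature, for the horizontal directions. The compactness step is the familiar one by which a fiberwise positive form is made positive. The contribution of this note is to use Wu's observation in linear form, with a family of disks that handles all directions at once. No result from the papers cited above is needed in the proof.
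\end{remark}

Section \ref{sec_def} fixes the notation, and Section \ref{sec_lem} contains the lemma. Theorem \ref{mthm} is proved in Section \ref{sec_proof}. Section \ref{sec_rem} comments on the K\"ahler case and on singular fibers.

\section{Basic definitions}\label{sec_def}
All tangent vectors are of type $(1,0)$. Let $M$ be a complex manifold with local coordinates $z_1,\ldots,z_n$. A \emph{Hermitian form} on $M$ is a smooth tensor $G(\xi,\eta)=\sum g_{i\bar j}\xi_i\bar\eta_j$ whose matrix $(g_{i\bar j})$ is Hermitian. It is a \emph{Hermitian metric} if it is positive definite, and we then write $|\xi|_G^2=G(\xi,\xi)$. A \emph{smooth family} of Hermitian metrics on the fibers of $\pi$ is a smooth Hermitian metric on the vector bundle $\ker d\pi$.

The Chern curvature tensor of a metric $G$ has the components
\[
R_{i\bar jk\bar l}=-\frac{\partial^2 g_{i\bar j}}{\partial z_k\partial\bar z_l}
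+\sum_{p,q}g^{\bar qp}\,\frac{\partial g_{i\bar q}}{\partial z_k}\frac{\partial g_{p\bar j}}{\partial\bar z_l},
\qquad\text{where }\sum_p g^{\bar qp}g_{p\bar j}=\delta_{qj}.
\]
Put $R_G(\xi)=\sum R_{i\bar jk\bar l}\,\xi_i\bar\xi_j\xi_k\bar\xi_l$. The \emph{holomorphic sectional curvature} in the direction $\xi\neq0$ is $2R_G(\xi)/|\xi|_G^4$, so it has the sign of $R_G(\xi)$.

In the given coordinates, the Christoffel symbols assign to $\xi$ the vector $\Gamma_G(\xi)\in\CC^n$ determined by
\begin{equation}\label{gamma}
G\big(\Gamma_G(\xi),w\big)=\sum_{i,j,k}\frac{\partial g_{i\bar j}}{\partial z_k}\,\xi_i\xi_k\bar w_j
\qquad\text{for all }w\in\CC^n.
\end{equation}
It depends smoothly on $\xi$ and its base point, and $\Gamma_G(0)=0$. With this notation, the definition of $R_G$ reads
\begin{equation}\label{curv}
R_G(\xi)=-\sum_{i,j,k,l}\frac{\partial^2 g_{i\bar j}}{\partial z_k\partial\bar z_l}\,\xi_i\bar\xi_j\xi_k\bar\xi_l+|\Gamma_G(\xi)|_G^2 .
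\end{equation}

\section{A lemma}\label{sec_lem}
By a \emph{disk} in $M$ we mean a holomorphic map $f$ from a neighborhood of $0\in\CC$ to $M$. It need not be an immersion. For any Hermitian form $G$, definite or not, set
\[
L_G(f)=-\frac{\partial^2}{\partial t\,\partial\bar t}\bigg|_{t=0}G\big(f'(t),f'(t)\big).
\]
This real number is linear in $G$, and $L_{\pi^*H}(f)=L_H(\pi\circ f)$ by the chain rule.

\begin{lemma}\label{lem}
If $G$ is a Hermitian metric and $f$ is a disk with $f'(0)=\xi$, then, in any local coordinates,
\[
L_G(f)=R_G(\xi)-\big|f''(0)+\Gamma_G(\xi)\big|_G^2 .
\]
In particular, $R_G(\xi)\geq L_G(f)$, with equality when $f''(0)=-\Gamma_G(\xi)$.
\end{lemma}

\begin{proof}
Write $w=f''(0)$ and $\Gamma=\Gamma_G(\xi)$. Applying the product rule to $\sum g_{i\bar j}(f)f_i'\overline{f_j'}$ and using \eqref{gamma} and its conjugate, we get
\[
-L_G(f)=\sum_{i,j,k,l}\frac{\partial^2 g_{i\bar j}}{\partial z_k\partial\bar z_l}\,\xi_i\bar\xi_j\xi_k\bar\xi_l+G(\Gamma,w)+G(w,\Gamma)+G(w,w).
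\]
By \eqref{curv}, the first term on the right is $G(\Gamma,\Gamma)-R_G(\xi)$. The right hand side is therefore $|w+\Gamma|_G^2-R_G(\xi)$.
\end{proof}

\section{Proof of Theorem \ref{mthm}}\label{sec_proof}
Choose an auxiliary Hermitian metric on $X$. Let $S\subset TX$ be its unit sphere bundle and $P:TX\to\ker d\pi$ its orthogonal projection. At points of $\pi^{-1}(y)$, put $\Phi(\xi,\eta)=G_y(P\xi,P\eta)$. Then $\Phi$ is a semi-positive Hermitian form on $X$ that restricts to $G_y$ on each fiber, so
\[
\Psi_\lambda=\Phi+\lambda\pi^*H
\]
is a Hermitian metric for every $\lambda>0$.

Fix $\xi_0\in S$. Since $\pi$ is a submersion, there are coordinates $(x,y)\in\CC^s\times\CC^{n-s}$ near the base point of $\xi_0$ in which $\pi(x,y)=y$. To a tangent vector $\xi=(u,v)$ at a point $(x,y)$ of this chart, we attach the disk
\[
f_\xi(t)=\Big(x+tu-\tfrac12t^2\,\Gamma_{G_y}(u),\ \ y+tv-\tfrac12t^2\,\Gamma_H(v)\Big).
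\]
Apply the inequality of Lemma \ref{lem} to $\Psi_\lambda$ and $f_\xi$, and its equality case to $H$ and $\pi\circ f_\xi$. This gives
\begin{equation}\label{key}
R_{\Psi_\lambda}(\xi)\ \geq\ L_\Phi(f_\xi)+\lambda L_H(\pi\circ f_\xi)\ =\ L_\Phi(f_\xi)+\lambda R_H(v).
\end{equation}
For each $\xi\neq0$, the right hand side is positive for some $\lambda>0$:
\begin{enumerate}
\item If $v\neq0$, then $R_H(v)>0$, so any sufficiently large $\lambda$ will do.
\item If $v=0$, then $u\neq0$ and $f_\xi$ lies in the fiber $\pi^{-1}(y)$. The equality case of Lemma \ref{lem} on that fiber gives $L_\Phi(f_\xi)=L_{G_y}(f_\xi)=R_{G_y}(u)>0$.
\end{enumerate}

The right hand side of \eqref{key} is continuous in $(x,y,u,v)$ because the family $\{G_y\}$ is smooth, and it is non-decreasing in $\lambda$ because $R_H\geq0$. Hence there are a neighborhood $N$ of $\xi_0$ in $S$ and a number $\lambda_0>0$ such that $R_{\Psi_\lambda}>0$ on $N$ for all $\lambda\geq\lambda_0$. Finitely many such neighborhoods cover the compact set $S$. Once $\lambda$ is at least the largest of the corresponding numbers $\lambda_0$, the metric $\Psi_\lambda$ has positive holomorphic sectional curvature on all of $X$.\qed

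\section{Remarks on the K\"ahler case and on singular fibers}\label{sec_rem}
The particular extension $\Phi$ chosen above plays no role in \eqref{key}. As a result, the argument also yields the K\"ahler statement in \cite[Theorem 3.1]{Magnusson}.

\begin{remark}
Let $\Phi$ be any Hermitian form on $X$ that restricts to the metrics $G_y$. The covering argument of Section \ref{sec_proof}, applied to the function $\Phi(\xi,\xi)+\lambda|d\pi(\xi)|_H^2$ on $S$, shows that $\Psi_\lambda$ is a metric for all large $\lambda$. For these $\lambda$, the rest of the proof applies unchanged. If the $(1,1)$-forms associated with $\Phi$ and $H$ are closed, then $\Psi_\lambda$ is K\"ahler. For instance, when $X=\PP(E)$ for a Hermitian holomorphic vector bundle $E$ over a K\"ahler base, the curvature form of $\mathcal O_{\PP(E)}(1)$ restricts to a Fubini-Study metric on each fiber, and one recovers the theorem of \cite{AHZ}.
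\end{remark}

In the curvature estimate, the submersion hypothesis served to lift a maximizing disk from $Y$ to a disk in $X$ with a prescribed tangent vector. The examples in \cite[Section 5]{CH} show that the construction can break down near multiple or nodal fibers. Lemma \ref{lem} exhibits such a failure at the singular point itself.

\begin{example}
Near $0\in\CC^2$, let $\pi(z_1,z_2)$ be $z_1z_2$ or $z_2^2$. Let $\Phi$ be any Hermitian metric there, let $H=h\,dz\otimes d\bar z$ be any Hermitian metric near $0\in\CC$, and let $\xi=(1,1)$ at the origin. Every disk $f$ with $f(0)=0$ and $f'(0)=\xi$ satisfies $\pi(f(t))=t^2+O(t^3)$, so $L_H(\pi\circ f)=-4h(0)$. Taking the maximum of $L_{\Psi_\lambda}(f)$ over these disks, we obtain from Lemma \ref{lem} that
\[
R_{\Psi_\lambda}(\xi)=R_\Phi(\xi)-4\lambda h(0),
\]
which is negative for all large $\lambda$.\qed
\end{example}

\end{document}
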